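\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathsf C}\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}\newcommand{\sT}{\mathsf T}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}\DeclareMathOperator{\Lex}{Lex}
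\DeclareMathOperator{\res}{res}\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\cone}{cone}\DeclareMathOperator{\tria}{tria}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\title{Embedding Theorems in Higher Homological Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every $d$-rigid subcategory of a small exact category is cut out by a $d$-cluster tilting subcategory of a larger abelian category with the same extension groups. The analogous statement holds for algebraic triangulated categories, also for $d\Z$-cluster tilting subcategories. This gives higher versions of the two basic embeddings of an exact category. Every weakly idempotent complete $d$-exact category is a $d$-extension closed subcategory of a $d$-abelian category. It is extension closed in a $(d+2)$-angulated category if and only if its extension groups are concentrated in degrees divisible by $d$, and over a field it always embeds exactly into a $(d+2)$-angulated category.
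\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Higher homological algebra is built on three notions: the $d$-abelian and $d$-exact categories of \cite{Jas16}, and the $(d+2)$-angulated categories of \cite{GKO13}. All three are modelled on Iyama's $d$-cluster tilting subcategories \cite{Iya07}. Kvamme \cite{Kva22}, and independently Ebrahimi and Nasr-Isfahani \cite{EN22}, proved that every $d$-abelian category is $d$-cluster tilting in an abelian category. The corresponding results for weakly idempotent complete $d$-exact and algebraic $(d+2)$-angulated categories were obtained in \cite{Kva25}.

These theorems compare each higher notion with its classical counterpart. They do not say how the higher notions are related to each other. For $d=1$ there are two fundamental relations: an exact category is extension closed in an abelian category by the Gabriel--Quillen theorem, and it is extension closed in a triangulated category, namely its derived category. Neither construction carries over to $d\geq 2$. A $d$-exact category is $d$-rigid in its category of left exact functors \cite{Ebr21}, but not $d$-cluster tilting. The $d\Z$-shifts of a $d$-cluster tilting module form a $d$-cluster tilting subcategory of the derived category when the global dimension is at most $d$ \cite{Iya11}, but not in general \cite{JK16}. In both cases the problem is one of existence. Cluster tilting subcategories of a given abelian category are scarce, and the shortage of $d$-abelian categories is singled out in \cite{Kva25} as a challenge for the theory.

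In this paper we show that the obstruction disappears if the ambient category is allowed to grow. Recall that a subcategory $\cX$ of an exact or triangulated category is \emph{$d$-rigid} if $\Ext^i(X,X')=0$ for $X,X'\in\cX$ and $0<i<d$. We always take $d$-rigid subcategories to be closed under finite sums and retracts.

\begin{Definition}\label{def:extension}
An exact functor $\cE\to\cE'$ between exact categories, or between triangulated categories, is a \emphbf{homological embedding} if it is bijective on $\Ext^n$ for all $n\geq 0$. Let $\cX\subseteq\cE$ and $\cX'\subseteq\cE'$ be $d$-rigid. We call $(\cE',\cX')$ an \emphbf{extension} of $(\cE,\cX)$ if a homological embedding $\cE\to\cE'$ is given under which $\cX'\cap\cE=\cX$.
\end{Definition}

\begin{Theorem}\label{main}
Let $d\geq 2$. The following hold:
\begin{enumerate}
\item\label{main:1} Let $\cX$ be a $d$-rigid subcategory of an exact category $\cE$. Then $(\cE,\cX)$ has an extension $(\cA,\cM)$ with $\cA$ abelian and $\cM$ $d$-cluster tilting;
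\item\label{main:2} If $\cE=\md\Lambda$ for a finite-dimensional algebra $\Lambda$ over a field $k$, and $\cX$ is functorially finite, then $\cA$ can be chosen $k$-linear with all $\Hom$- and $\Ext$-spaces finite-dimensional;
\item\label{main:3} Let $\cX$ be a $d$-rigid subcategory of an algebraic triangulated category $\cT$. Then $(\cT,\cX)$ has an extension $(\cT',\cM)$ with $\cT'$ algebraic and $\cM$ $d$-cluster tilting. If $\cX[d]=\cX$, then one can arrange that $\cM[d]=\cM$.
\end{enumerate}
\end{Theorem}

Thus rigidity is the only restriction on the intersection of a $d$-cluster tilting subcategory with a homologically embedded category. In particular, the axioms in \cite[Theorem 1.2]{Kva22} which separate cluster tilting subcategories from rigid ones, chiefly the existence of $d$-kernels and $d$-cokernels, can always be met by adding objects. Taking the split exact structure, we see that every additive category is a full subcategory of a $d$-abelian category, for each $d$. Part \eqref{main:3} shows that every dg category with cohomology in degrees $d\Z$ sits inside a $(d+2)$-angulated category, as the pretriangulated hull of \cite{BK90} does for $d=1$.

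Our main applications are the two missing embeddings. By \cite[Theorem A]{Kva25}, a weakly idempotent complete $d$-exact category $\cM$ is $d$-cluster tilting in a unique weakly idempotent complete exact category $\cE(\cM)$. Its admissible $d$-exact sequences are the acyclic complexes with $d+2$ terms in $\cM$. We write $\Ext^n_{\cM}$ for the restriction of $\Ext^n_{\cE(\cM)}$ to $\cM$. A subcategory of a $d$-abelian category is \emph{$d$-extension closed} if each $d$-exact sequence with end terms in the subcategory is Yoneda equivalent to one with all terms in it.

\begin{Theorem}\label{GQ}
Let $\cM$ be a weakly idempotent complete $d$-exact category. Then $\cM$ is equivalent to a $d$-extension closed subcategory of a $d$-abelian category $\cN$, in such a way that a sequence in $\cM$ is admissible if and only if it is $d$-exact in $\cN$.
\end{Theorem}

The converse follows from \cite[Theorem C]{Kva25}. Hence, among weakly idempotent complete categories, Jasso's axioms describe precisely the $d$-extension closed subcategories of $d$-abelian categories.

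Now let $(\cF,\Sigma)$ be a $(d+2)$-angulated category. We call a fully faithful additive functor $\cM\to\cF$ an \emph{exact embedding} if a sequence $M_{d+1}\to\cdots\to M_0$ in $\cM$ is admissible precisely when it can be completed to a $(d+2)$-angle. We call it \emph{extension closed} if moreover there is a natural isomorphism $\Ext^d_{\cM}(M,M')\cong\cF(M,\Sigma M')$ under which the class of each admissible sequence completes it to a $(d+2)$-angle.

\begin{Theorem}\label{angulated}
Let $\cM$ be a weakly idempotent complete $d$-exact category, for example a $d$-abelian category. The following hold:
\begin{enumerate}
\item\label{angulated:1} $\cM$ has an extension closed embedding into a $(d+2)$-angulated category $\cF$ if and only if $\Ext^n_{\cM}=0$ for all $n\notin d\Z$. In this case $\cF$ can be chosen algebraic, with $\cF(M,\Sigma^nM')\cong\Ext^{dn}_{\cM}(M,M')$ for all $M,M'\in\cM$ and $n\in\Z$;
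\item\label{angulated:2} If $\cM$ is linear over a field, then it has an exact embedding into an algebraic $(d+2)$-angulated category.
\end{enumerate}
\end{Theorem}

Klapproth \cite{Kla21} showed that extension closed subcategories of $(d+2)$-angulated categories without negative extensions give $d$-exact categories. Part \eqref{angulated:1} determines which $d$-exact categories arise in this way. Its necessity statement rests on the link between $d\Z$-cluster tilting and long exact sequences, which goes back to \cite{IJ17,EN23}. What is new is the existence of $\cF$.

The central step in the proof of Theorem \ref{main} adjoins a resolution with $d$ terms for every object while keeping the subcategory rigid. For abelian categories this is done in a category of complexes whose exact structure is split except in degree $0$ (Proposition \ref{adjoin}). Complexes were used in \cite{AHJKPT26} to produce new $d$-cluster tilting subcategories from a given one, whereas we start from a rigid subcategory. For triangulated categories we glue on a dg category with zero differential (Proposition \ref{adjoin-tri}). The final categories are obtained by iterating these steps. They are not canonical, and we do not claim that they have additive generators.

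\subsection{Conventions}
Throughout, $d\geq 2$. Categories are essentially small, except for categories of all functors or all dg modules. In a triangulated category we put $\Ext^i(X,Y)=\Hom(X,Y[i])$, and a \emph{conflation} means the first two maps of a triangle. A triangulated category is \emph{algebraic} if it is $H^0$ of a pretriangulated dg category. A $d$-cluster tilting subcategory $\cF$ with $\cF[d]=\cF$ is $(d+2)$-angulated by \cite[Theorem 1]{GKO13}, and we call it algebraic if the ambient category is. We write $\add$ for the closure under finite sums and retracts.

\section{Rigid subcategories}

In this section we collect the dimension shifting arguments which are used later. Let $\cX$ be a $d$-rigid subcategory of an exact or triangulated category, and put
\begin{align*}
{}^\perp\cX&=\{L\mid \Ext^i(L,\cX)=0\text{ for }0<i<d\},\\
\cX^\perp&=\{U\mid \Ext^i(\cX,U)=0\text{ for }0<i<d\}.
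\end{align*}
The subcategory $\cX$ is \emph{$d$-cluster tilting} if it is functorially finite, satisfies ${}^\perp\cX=\cX=\cX^\perp$, and, in the exact case, is generating and cogenerating.

Let $\res_1\cX=\cX$, and let $\res_{n+1}\cX$ consist of the objects $A$ admitting a conflation $B\to X\to A$ with $X\in\cX$ and $B\in\res_n\cX$. Define $\cores_n\cX$ dually. In a triangulated category,
\[
\res_n\cX=\cX*\cX[1]*\cdots*\cX[n-1]=(\cores_n\cX)[n-1].
\]

\begin{Lemma}\label{vanishing}
Let $B\in\res_{d-1}\cX$, $L\in{}^\perp\cX$ and $U\in\cX^\perp$. Then $\Ext^1(L,B)=0$ and $\Ext^{d-1}(B,U)=0$.
\end{Lemma}

\begin{proof}
Let $B\in\res_n\cX$ with $n\leq d-1$. The long exact sequences show by induction on $n$ that $\Ext^i(L,B)=0$ for $1\leq i\leq d-n$ and $\Ext^i(B,U)=0$ for $n\leq i\leq d-1$.
\end{proof}

The next criterion is standard. In a weakly idempotent complete exact category we will also use its converse, see \cite[Proposition 4.4]{Kva21}.

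\begin{Lemma}\label{criterion}
If every object lies in $\res_d\cX\cap\cores_d\cX$, then $\cX$ is $d$-cluster tilting.
\end{Lemma}

\begin{proof}
Let $B\to X\to A$ be a conflation with $X\in\cX$ and $B\in\res_{d-1}\cX$. By Lemma \ref{vanishing}, every map from an object of ${}^\perp\cX$ to $A$ factors through $X$. So $\cX$ is generating and contravariantly finite, and ${}^\perp\cX=\cX$. The rest is dual.
\end{proof}

\begin{Lemma}\label{shifting}
Let $K_{j+1}\to R_j\to K_j$, $0\leq j\leq d-2$, be conflations in which $R_j\to K_j$ is a right $\cX$-approximation. The following hold:
\begin{enumerate}
\item\label{shifting:1} $K_{d-1}\in\cX^\perp$;
\item\label{shifting:2} Let $U\in\cX^\perp$, and assume that $\Ext^d(K_j,U)\to\Ext^d(R_j,U)$ is injective for $0\leq j\leq d-2$. Then $\Ext^i(K_{d-1},U)=0$ for $0<i<d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $0<i<d$ and $X\in\cX$. The approximation property gives $\Ext^1(X,K_j)=0$ for $j\geq 1$, so $\Ext^i(X,K_{d-1})\cong\Ext^1(X,K_{d-i})=0$. For \eqref{shifting:2} we have
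\[
\Ext^i(K_{d-1},U)\cong\Ext^{d-1}(K_i,U)\cong\Ker\bigl(\Ext^d(K_{i-1},U)\to\Ext^d(R_{i-1},U)\bigr).\qedhere
\]
\end{proof}

The last lemma is an approximation result in the style of \cite{AB89} and \cite{IY08}.

\begin{Lemma}\label{approximation}
Assume that $\cX$ is covariantly finite, and either that the ambient category is triangulated, or that it is abelian and $\cX$ is generating and cogenerating. Then every object $A$ admits a conflation
\[
B\to L\to A\qquad\text{with }L\in{}^\perp\cX\text{ and }B\in\res_{d-1}\cX .
\]
The map $L\to A$ is a right ${}^\perp\cX$-approximation, and $\Ext^d(A,U)\to\Ext^d(L,U)$ is injective for all $U\in\cX^\perp$.
\end{Lemma}

\begin{proof}
In the abelian case choose exact sequences
\[
0\to A'\to Y_{d-1}\to\cdots\to Y_1\to A\to 0,\qquad
0\to A'\to Z_{d-1}\to\cdots\to Z_1\to L'\to 0
\]
with $Y_i,Z_i\in\cX$, the second one by taking successive left $\cX$-approximations. Then $L'\in{}^\perp\cX$ by the dual of Lemma \ref{shifting} \eqref{shifting:1}. The identity of $A'$ extends to a map from the second sequence to the first. Its cone gives an exact sequence
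\[
0\to Z_{d-1}\to Z_{d-2}\oplus Y_{d-1}\to\cdots\to Z_1\oplus Y_2\to L'\oplus Y_1\to A\to 0,
\]
and we put $L=L'\oplus Y_1$.

In the triangulated case start from $A[1-d]$ and take the cone of a left $\cX$-approximation $d-1$ times. The result $L$ lies in ${}^\perp\cX$. The connecting morphisms compose to a map $L\to A$ with cone in $\cX[1]*\cdots*\cX[d-1]$.

In both cases the last two claims follow from Lemma \ref{vanishing}.
\end{proof}

\section{Homological embeddings}

In this section we describe three sources of homological embeddings of exact categories. Note that an exact functor is a homological embedding if and only if it induces a fully faithful functor on bounded derived categories.

The first source is unions. Given a chain of extensions $(\cE_n,\cX_n)$, the union $\bigcup\cE_n$ is an exact category whose conflations are those coming from some $\cE_n$. A Yoneda extension, or an equivalence between two of them, involves only finitely many objects and conflations. Hence $(\bigcup\cE_n,\bigcup\cX_n)$ is an extension of each $(\cE_n,\cX_n)$. If cofinally many of the $\cE_n$ are abelian, with their standard exact structure, then so is the union.

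The second source is the classical Gabriel--Quillen embedding.

\begin{Lemma}\label{lex}
Let $\cX$ be a $d$-rigid subcategory of an exact category $\cE$. Then $(\cE,\cX)$ has an extension $(\cG,\cY)$, with $\cG$ abelian with enough injectives, such that the following hold:
\begin{enumerate}
\item\label{lex:1} Every object of $\cE$ has a right $\cY$-approximation, and every right $\cX$-approximation in $\cE$ is a right $\cY$-approximation;
\item\label{lex:2} Every map from an object of $\cE$ to an object of $\cY$ factors through an object of $\cX$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The Yoneda functor identifies $\cE$ with an extension closed subcategory of the Grothendieck category $\Lex\cE$ of left exact functors $\cE\op\to\mathrm{Ab}$. Moreover, for each epimorphism $F\to E$ in $\Lex\cE$ with $E\in\cE$, some deflation $E'\to E$ of $\cE$ factors through it \cite[Appendix A]{Bue10}. By the dual of \cite[Theorem 12.1]{Kel96}, the embedding is therefore homological. Applying the same property $i$ times to an injective resolution of $F$, we see that each class in $\Ext^i(E,F)$ is the image of a class in $\Ext^i_{\cE}(E,E')$ under some map $E'\to F$ with $E'\in\cE$.

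Coproducts in $\Lex\cE$ are computed pointwise. So a map from an object of $\cE$ to a coproduct factors through a finite subcoproduct. It follows that $\Ext^i(X,\coprod X_t)=0$ for $X,X_t\in\cX$ and $0<i<d$. Since $\Ext^i(-,F)$ sends coproducts to products, $\Ext^i$ vanishes for $0<i<d$ between any two coproducts of objects of $\cX$.

For $E\in\cE$ let $X_E$ be the coproduct of the domains of all maps $X\to E$, with $X$ in a skeleton of $\cX$. Let $\cG$ be the closure of $\cE$ and the objects $X_E$ under finite sums, kernels, cokernels and injective envelopes. It is essentially small and abelian, and its $\Ext$-groups agree with those of $\Lex\cE$. Let $\cY$ consist of the objects of $\cG$ which are retracts of coproducts of objects of $\cX$. Then $\cY$ is $d$-rigid and satisfies \eqref{lex:1} and \eqref{lex:2}, and \eqref{lex:2} implies $\cY\cap\cE=\cX$.
\end{proof}

The third source is a category of complexes. For an abelian category $\cA$, let $\Ch(\cA)$ be the category of bounded complexes $Y=(Y^0\to Y^1\to\cdots)$ concentrated in non-negative degrees. We give it the exact structure whose conflations are the short exact sequences \emph{which split in each positive degree}. For $A\in\cA$, let $SA$ be the complex with $A$ in degree $0$, and let $D^iA$ be the complex $A\xrightarrow{1}A$ in degrees $i$ and $i+1$.

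\begin{Lemma}\label{complexes}
Let $A\in\cA$ and $Y,N\in\Ch(\cA)$. The following hold:
\begin{enumerate}
\item\label{complexes:1} $\Ext^n(Y,SA)\cong\Ext^n_{\cA}(Y^0,A)$ for all $n\geq 0$. In particular, $S$ is a homological embedding;
\item\label{complexes:2} $\Hom(D^iA,Y)\cong\cA(A,Y^i)$ and $\Hom(Y,D^iA)\cong\cA(Y^{i+1},A)$. Hence $D^iA$ is injective for all $i\geq 0$, and it is projective if $i\geq 1$ or if $A$ is projective;
\item\label{complexes:3} If $N$ is concentrated in degrees $\leq d-1$, then the projection $Y\to SY^0$ induces an isomorphism $\Ext^d(SY^0,N)\cong\Ext^d(Y,N)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The functor $Y\mapsto Y^0$ is left adjoint to $S$. Both are exact, so the adjunction passes to the bounded derived categories. This gives \eqref{complexes:1}, and \eqref{complexes:2} is immediate.

For \eqref{complexes:3}, let $V$ be concentrated in degrees $\geq m$, where $m\geq 1$. The map $\bigoplus_iD^iV^i\to V$ is a deflation from a projective object, and its kernel is concentrated in degrees $\geq m+1$. Hence the kernel $V$ of $Y\to SY^0$ has a projective resolution whose $n$th term is concentrated in degrees $\geq n+1$. Therefore $\Ext^n(V,N)=0$ for $n\geq d-1$. The claim follows from the conflation $V\to Y\to SY^0$.
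\end{proof}

\section{Generating cogenerating functorially finite extensions}

In this section we reduce Theorem \ref{main} \eqref{main:1} to the class of subcategories axiomatized in \cite[Theorem 1.2 (2)]{Kva22}.

\begin{Proposition}\label{prepare}
Let $\cX$ be a $d$-rigid subcategory of an exact category $\cE$. Then $(\cE,\cX)$ has an extension $(\cA,\cX')$ with $\cA$ abelian and $\cX'$ generating, cogenerating and functorially finite.
\end{Proposition}

\begin{proof}
Take $(\cG,\cY)$ as in Lemma \ref{lex}, and let $\cE^+=\Ch(\cG\op)\op$. This is the category of bounded complexes over $\cG$ in non-positive degrees, with conflations split in negative degrees. By the dual of Lemma \ref{complexes}, the complexes concentrated in degree $0$ form a homologically embedded copy of $\cG$. For $I\in\cG$ injective, let $\widetilde I$ be the complex $I\xrightarrow{1}I$ in degrees $-1$ and $0$. It is projective and injective, and it has no non-zero maps to $\cG$. Every object of $\cG$ has an inflation into some $\widetilde I$.

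Let $\cX^+$ be the additive closure of $\cY$ and the objects $\widetilde I$. By the above, $(\cE^+,\cX^+)$ is an extension of $(\cG,\cY)$. For $E\in\cE$, Lemma \ref{lex} gives the following:
\begin{enumerate}
\item[(a)] $E$ has a right $\cX^+$-approximation, and every right $\cX$-approximation of $E$ is one;
\item[(b)] If $E$ has a left $\cX$-approximation $f$, then $E$ has a left $\cX^+$-approximation which is an inflation. If $f$ is an inflation, then $f$ itself is one.
\end{enumerate}
For the first claim in (b), combine $f$ with an inflation $E\to\widetilde I$.

Now apply this construction and its dual alternately, and let $(\cA,\cX')$ be the union. It is abelian, since the categories $\cG$ are cofinal. Consider an object which is present at some stage. By (a) and its dual, it acquires a right and a left approximation. By (b) and its dual, these can then be replaced by a deflation and an inflation. From then on they remain approximations at every stage, and hence in the union.
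\end{proof}

\section{Adjoining resolutions}

In this section we prove Theorem \ref{main} \eqref{main:1}. Fix a generating cogenerating functorially finite $d$-rigid subcategory $\cX$ of an abelian category $\cA$, and put $\cL={}^\perp\cX$. Consider the subcategory
\[
\cY=\add\{SX,\ D^0L,\ D^iA\mid X\in\cX,\ L\in\cL,\ A\in\cA,\ i\geq 1\}
\]
of $\Ch(\cA)$. It is $d$-rigid by Lemma \ref{complexes} \eqref{complexes:1} and \eqref{complexes:2}. The point is that $\cL$ need not be rigid, but $D^0\cL$ is.

For $K\in\Ch(\cA)$ choose a right $\cX$-approximation $X\to\Ker(K^0\to K^1)$, and a conflation $B\to L\to K^0$ as in Lemma \ref{approximation}. These give a map
\[
p_K\colon R_K=SX\oplus D^0L\oplus\bigoplus_{i\geq 1}D^iK^i\longrightarrow K .
\]

\begin{Lemma}\label{cover}
The following hold:
\begin{enumerate}
\item\label{cover:1} $p_K$ is a deflation and a right $\cY$-approximation;
\item\label{cover:2} If $K$ is concentrated in degrees $\leq j$, where $j\geq 0$, then $\Ker p_K$ is concentrated in degrees $\leq j+1$;
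\item\label{cover:3} If $N\in(S\cX)^\perp$ is concentrated in degrees $\leq d-1$, then $\Ext^d(K,N)\to\Ext^d(R_K,N)$ is injective.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $p_K$ is an epimorphism in degree $0$ and a split epimorphism in positive degrees. It is an approximation by Lemma \ref{complexes} \eqref{complexes:2}, since $L\to K^0$ is a right $\cL$-approximation. This proves \eqref{cover:1}. Part \eqref{cover:2} holds because $R_K$ is concentrated in degrees $\leq j+1$.

For \eqref{cover:3} it suffices to show that $\Ext^d(K,N)\to\Ext^d(D^0L,N)$ is injective. By Lemma \ref{complexes} \eqref{complexes:3} this map is identified with $\Ext^d(SK^0,N)\to\Ext^d(SL,N)$. Its kernel is a quotient of $\Ext^{d-1}(SB,N)$. Since $SB\in\res_{d-1}(S\cX)$, this group vanishes by Lemma \ref{vanishing}.
\end{proof}

For $A\in\cA$ put $K_0=SA$ and $K_{j+1}=\Ker p_{K_j}$, and let $N_A=K_{d-1}$. Define
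\[
\cX'=\add\bigl(\cY\cup\{N_A\mid A\in\cA\}\bigr).
\]

\begin{Proposition}\label{adjoin}
The pair $(\Ch(\cA),\cX')$ is an extension of $(\cA,\cX)$, and $SA\in\res_d\cX'$ for all $A\in\cA$.
\end{Proposition}

\begin{proof}
Each $N_A$ lies in $\cY^\perp$ by Lemma \ref{shifting} \eqref{shifting:1}, and is concentrated in degrees $\leq d-1$ by Lemma \ref{cover} \eqref{cover:2}. The objects of $S\cX$ also have these two properties. If $N$ is any object with these properties, then Lemma \ref{cover} \eqref{cover:3} and Lemma \ref{shifting} \eqref{shifting:2} give
\[
\Ext^i(N_A,N)=0\qquad\text{for }0<i<d .
\]
The remaining generators of $\cX'$ are injective. Hence $\cX'$ is $d$-rigid, and $SA\in\res_d\cX'$ by construction.

Finally assume $SA\in\cX'$. Then $\Ext^1(SA,K_1)=0$ by Lemma \ref{vanishing}, so $SX\oplus D^0L\to SA$ splits. As $\Hom(SA,D^0L)=0$, the object $A$ is a retract of $X$, and so lies in $\cX$.
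\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \eqref{main:1}]
Apply, in this order, Proposition \ref{prepare}, Proposition \ref{adjoin}, Proposition \ref{prepare}, and the dual of Proposition \ref{adjoin}. Repeat this countably many times, and let $(\cA,\cM)$ be the union. It is an extension of $(\cE,\cX)$, and $\cA$ is abelian. Every object occurs at some stage, so it lies in $\res_d\cM\cap\cores_d\cM$. Hence $\cM$ is $d$-cluster tilting by Lemma \ref{criterion}.
\end{proof}

Since all $\Ext$-groups are preserved, many subcategories can be completed at the same time.

\begin{Corollary}
Every exact category has a homological embedding into an abelian category in which, for every $d\geq 2$, every $d$-rigid object belongs to a $d$-cluster tilting subcategory.
\end{Corollary}

\begin{proof}
We construct a chain $\cA_0\subseteq\cA_1\subseteq\cdots$, starting from the given category. At stage $n$ we keep track of a $d$-rigid subcategory $\cX_{d,X}$ for each $d$ and each $d$-rigid object $X$ in a skeleton of $\cA_n$. Its initial value is $\add X$. To obtain $\cA_{n+1}$, well-order the pairs $(d,X)$ and apply Theorem \ref{main} \eqref{main:1} to each $\add\cX_{d,X}$ in turn, taking unions at limit ordinals. In $\bigcup\cA_n$, the union of the successive values of $\cX_{d,X}$ satisfies the hypothesis of Lemma \ref{criterion}.
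\end{proof}

\section{Hom-finite extensions}

In this section we prove Theorem \ref{main} \eqref{main:2}, by finding a substitute for Proposition \ref{prepare} which avoids infinite coproducts. Let $k$ be a field and let $(-)^*$ be the $k$-dual. A Hom-finite idempotent complete additive $k$-category $\cC$ is \emph{dualizing} if $(-)^*$ exchanges the categories $\md\cC$ and $\md\cC\op$ of finitely presented functors. In this case $\cC$ has weak kernels and weak cokernels, and $\md\cC$ is an abelian category with enough projectives and injectives which is again dualizing \cite[Section 2]{AR74}.

Call a $k$-linear functor $G\colon\cC\to\cD$ between dualizing categories \emph{coherent} if $\cD(G-,Y)$ is finitely presented for all $Y\in\cD$. This means that restriction along $G$ sends $\md\cD$ to $\md\cC$. By duality it is equivalent to all $\cD(Y,G-)$ being finitely presented. Coherent functors are closed under composition.

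\begin{Lemma}\label{coherent}
Let $\cC$ and $\cD$ be dualizing, and let $\cY=\add\cY$ be functorially finite in $\cD$. The following hold:
\begin{enumerate}
\item\label{coherent:1} $\cY$ and $\cD/[\cY]$ are dualizing, and both functors $\cY\to\cD\to\cD/[\cY]$ are coherent;
\item\label{coherent:2} A functor $\cC\to\cD$ with a left or a right adjoint is coherent;
\item\label{coherent:3} If $G\colon\cC\to\cD/[\cY]$ is coherent, then the preimage of $\add G\cC$ is functorially finite in $\cD$;
\item\label{coherent:4} Assume $\cD$ is abelian. Then the endofunctors $\Omega$ and $\Omega^-$ of $\cD/[\cY]$, given by kernels of right and cokernels of left $\cY$-approximations, are coherent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Using approximations together with weak kernels and cokernels in $\cD$, one sees that $\cY$ has weak kernels and cokernels, and that finitely presented functors on $\cD$ restrict to finitely presented functors on $\cY$. This applies to the duals of representable functors, so $\cY$ is dualizing. Approximations also show that the representable functors of $\cD/[\cY]$ are finitely presented over $\cD$. So on either side, the finitely presented functors on $\cD/[\cY]$ are those on $\cD$ which vanish on $\cY$. This proves \eqref{coherent:1}, and \eqref{coherent:2} is clear.

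For \eqref{coherent:3}, finite generation of $\Hom(G-,Y)$ and $\Hom(Y,G-)$ gives approximations of $Y$ in $\cD/[\cY]$. Lift them to $\cD$ and add $\cY$-approximations.

For \eqref{coherent:4}, let $A\to Y^A$ and $Y_B\to B$ be a left and a right approximation. A map $\Omega^-A\to B$ lifts to a map $Y^A\to Y_B$, and hence induces a map $A\to\Omega B$. The dual construction is inverse to this one modulo $[\cY]$. So $\Omega^-$ is left adjoint to $\Omega$, and \eqref{coherent:2} applies.
\end{proof}

Call $(\cA,\cX)$ a \emph{dualizing pair} if $\cA\simeq\md\cC$ for a dualizing category $\cC$, and $\cX$ is $d$-rigid and functorially finite. This notion is self-dual.

\begin{Lemma}\label{dualizing}
Let $(\cA,\cX)$ be a dualizing pair. The following hold:
\begin{enumerate}
\item\label{dualizing:1} It has an extension to a dualizing pair whose subcategory is generating and cogenerating;
\item\label{dualizing:2} If $\cX$ is generating and cogenerating, then the pair $(\Ch(\cA),\cX')$ of Proposition \ref{adjoin} has an extension to a dualizing pair.
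\end{enumerate}
\end{Lemma}

\begin{proof}
For \eqref{dualizing:1} write $\cA=\md\cC$, and let $\widehat\cC$ be the additive hull of the repetitive category of $\cC$, see \cite{Hap88}. It contains one copy of $\cC$ for each $n\in\Z$. The functor represented by the $n$th copy of $C$ has the components $\cC(-,C)$ in degree $n$ and $\cC(C,-)^*$ in degree $n-1$, and both are finitely presented. It follows that a functor on $\widehat\cC$ is finitely presented if and only if all its components are finitely presented and almost all are zero. So $\widehat\cC$ is dualizing. Its representable functors are the duals of the corepresentable ones, so projectives and injectives coincide in $\md\widehat\cC$.

Identify $\cA$ with the functors concentrated in degree $0$. Such a functor has a projective resolution in degrees $\leq 0$, whose degree $0$ part is a projective resolution in $\cA$. Hence $\cA\to\md\widehat\cC$ is a homological embedding. It has a left adjoint, so $\cX$ is functorially finite in $\md\widehat\cC$ by Lemma \ref{coherent}. Adding the projectives to $\cX$ gives the required extension, since no non-zero projective lies in $\cA$.

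We turn to \eqref{dualizing:2}. As an additive category, $\Ch(\cA)$ is the category of finitely presented functors on $\add\{D^iP\mid i\geq 0,\ P\in\cA\text{ projective}\}$. The latter is dualizing by the same componentwise argument, so $\Ch(\cA)$ is dualizing. The functors $S$ and $D^i$ have adjoints, and are therefore coherent.

By the proof of Lemma \ref{approximation}, $\cL$ is the preimage of the additive closure of the image of $(\Omega^-)^{d-1}$ in $\cA/[\cX]$. So $\cL$ is functorially finite by Lemma \ref{coherent}. A bounded complex has non-zero maps to or from $D^i\cA$ for only finitely many $i$. Hence $\cY$ is functorially finite in $\Ch(\cA)$. Now $\cX'$ is the preimage of the additive closure of the image of the coherent functor
\[
\Omega^{d-1}\circ S\colon\cA\to\Ch(\cA)/[\cY],
\]
so $\cX'$ is functorially finite as well.

The exact category $\Ch(\cA)$ has enough projectives, namely
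\[
\cQ=\add\{D^0P,\ D^iA\mid P\in\cA\text{ projective},\ A\in\cA,\ i\geq 1\}.
\]
This subcategory is functorially finite, hence dualizing. The restricted Yoneda functor $\Ch(\cA)\to\md\cQ$ is a homological embedding, as one sees from projective resolutions. It has a left adjoint, since $\Ch(\cA)$ has cokernels. So $(\md\cQ,\cX')$ is a dualizing pair by Lemma \ref{coherent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \eqref{main:2}]
Apply Lemma \ref{dualizing} \eqref{dualizing:1}, then \eqref{dualizing:2}, then their duals, and repeat. The union is abelian, and its $\Hom$- and $\Ext$-spaces are finite-dimensional, because this holds at each stage. The subcategory is $d$-cluster tilting by Lemma \ref{criterion}.
\end{proof}

\section{Triangulated categories}

In this section we prove Theorem \ref{main} \eqref{main:3}. We treat its two statements together. In the \emph{periodic case} we assume $\cX[d]=\cX$, and require the same of every extension. All extensions below are induced by dg functors, so unions of chains of them are algebraic. For a dg category $\sC$, we write $\tria\sC$ for $H^0$ of the dg category of twisted complexes over $\sC$ \cite{BK90}.

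\begin{Lemma}\label{prepare-tri}
The pair $(\cT,\cX)$ has an extension whose subcategory is functorially finite.
\end{Lemma}

\begin{proof}
Write $\cT=H^0\sT$. Then $\cT$ consists of compact objects in the derived category of dg $\sT$-modules. For $A\in\cT$ let $X_A$ be the coproduct of the domains of all maps $X\to A$, with $X$ in a skeleton of $\cX$. Let $\cT^+$ be the triangulated subcategory generated by $\cT$ and the $X_A$. Let $\cX^+$ consist of the objects of $\cT^+$ which are retracts of coproducts of objects of $\cX$. By compactness $(\cT^+,\cX^+)$ is an extension, and left and right $\cX$-approximations in $\cT$ are $\cX^+$-approximations. Moreover, $X_A\to A$ is a right $\cX^+$-approximation. Now alternate this construction with its dual and take the union.
\end{proof}

From now on $\cX$ is functorially finite in $\cT=H^0\sT$, and $\cL={}^\perp\cX$. We may assume that $\sT$ is a dg category of twisted complexes, so that it has strict cones and $[1]$ is an automorphism.

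Let $\sC$ be the dg category with the objects of $\cL$ and with $\sC(L,L')=\tau_{\leq 0}\sT(L,L')$. Let $\sK$ be the dg category of twisted complexes over $\sC$. The inclusion $\sC\to\sT$ extends to a dg functor $\lambda\colon\sK\to\sT$. Call an object of $\sK$ \emph{non-negative} if it is built from shifts $L[-n]$ with $n\geq 0$. Let $\cP$ be the class of non-negative objects which are isomorphic in $H^0\sK$ to an object of $\sC$. It is closed under finite sums, and contains the contractible non-negative objects. For $L\in\cL$ we write $P_L\in\cP$ for the corresponding object of $\sC$.

\begin{Lemma}\label{connective}
Let $P\in\cP$ and let $W\in\sK$ be non-negative. The following hold:
\begin{enumerate}
\item\label{connective:1} $H^1\sK(W,P)=0$;
\item\label{connective:2} $\lambda\colon H^0\sK(P,W)\to\cT(\lambda P,\lambda W)$ is bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $P=P_L$. Let $W=P_{L'}[-n]$ with $n\geq 0$. Then $\sK(W,P)$ has no cohomology in positive degrees, and the cone of $\sK(P,W)\to\sT(\lambda P,\lambda W)$ has cohomology only in positive degrees. Both properties pass to iterated extensions of such $W$.
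\end{proof}

We define a dg category $\sP$ with objects $\cP$ and zero differential, together with a dg functor $\lambda\colon\sP\to\sT$. In the non-periodic case put $\sP(P,P')=Z^0\sK(P,P')$, in degree $0$.

In the periodic case $[d]$ restricts to an automorphism of $\sC$. This extends to an automorphism $\Phi$ of $\sK$ which preserves $\cP$. Note that $\Phi$ is not the $d$th shift of $\sK$. We have $\lambda\Phi\cong[d]\lambda$, that is, there is a natural closed isomorphism $\theta\colon\lambda\Phi\to\lambda$ of degree $d$. Put
\[
\sP(P,P')=\bigoplus_{n\in\Z}Z^0\sK(P,\Phi^nP'),
\]
with the $n$th summand in degree $dn$. For $f$ of degree $dn$, the composite of $f$ and $g$ is $\Phi^n(g)\circ f$, and the functor $\sP\to\sT$ sends $f$ to $\theta^n\circ\lambda(f)$.

Next we glue $\sP$ and $\sT$ along $\lambda$, compare \cite{KL15}. Let $\sG$ be the dg category which has $\sP$ and $\sT$ as disjoint full subcategories, with
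\[
\sG(P,A)=\sT(\lambda P,A)\quad\text{and}\quad\sG(A,P)=0\qquad\text{for }P\in\sP,\ A\in\sT .
\]
Put $\cT'=\tria\sG$. It is generated by its full triangulated subcategories $\cT$ and $\tria\sP$, and there are no non-zero maps from the first to the second. Hence each $K\in\cT'$ lies in a triangle
\begin{equation}\label{sod}
\rho K\to K\to\pi K\to\rho K[1],
\end{equation}
where $\rho\colon\cT'\to\cT$ and $\pi\colon\cT'\to\tria\sP$ are exact functors. The functor $\lambda$ and the identity of $\sT$ define a dg functor $\sG\to\sT$. It induces a left adjoint $\lambda\colon\cT'\to\cT$ of the inclusion.

We regard $\cP$ as a class of objects of $\cT'$. Since $\lambda\cP\subseteq\cL$ and $\sP$ lives in degrees $d\Z$, the subcategory
\[
\cY=\add(\cX\cup\cP)
\]
is $d$-rigid. In the periodic case $\Phi P\cong P[d]$ in $\cT'$, so $\cP$ and $\cY$ are stable under $[\pm d]$ up to isomorphism.

\begin{Lemma}\label{tower}
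Let $A\in\cT$ and put $K_0=A$. There are triangles
\[
K_{j+1}\to X_j\oplus P_j\xrightarrow{(x_j\ p_j)}K_j\to K_{j+1}[1],\qquad 0\leq j\leq d-2,
\]
in $\cT'$, with $X_j\in\cX$ and $P_j\in\cP$, such that the following hold:
\begin{enumerate}
\item\label{tower:1} $(x_j\ p_j)$ is a right $\cY$-approximation;
\item\label{tower:2} $\lambda p_j$ is a right $\cL$-approximation in $\cT$;
\item\label{tower:3} $\cT'(\pi K_{j+1},P[i])=0$ for $P\in\cP$ and $0<i<d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Along with the triangles we construct non-negative objects $W_i\in\sK$, with $W_0=0$, and sequences of closed maps of degree $0$
\begin{equation}\label{split}
0\to W_{i+1}\to P_i\to W_i\to 0
\end{equation}
which are split exact if the differentials are ignored. They will be such that $\pi K_j$ is isomorphic to the spliced complex
\[
Y_j=(P_{j-1}\to\cdots\to P_0)\in\tria\sP,
\]
placed in degrees $0,\dots,j-1$. For $j=0$ we have $\pi K_0=0=Y_0$.

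Assume that $K_j$ and the sequences for $i<j$ have been constructed, where $j\leq d-2$. Let $P\in\cP$. Since $\sP$ lives in degrees $d\Z$ and $Y_j$ has fewer than $d$ terms, a morphism $P\to Y_j$ is a closed map $P\to P_{j-1}$ which is annihilated by the next differential. In other words,
\begin{equation}\label{cycles}
\cT'(P,Y_j)=Z^0\sK(P,W_j).
\end{equation}
The map $W_j\to P_{j-1}$ induces an isomorphism $\lambda W_j\cong\lambda Y_j$ in $\cT$. Indeed, its cone is the totalization of a complex spliced from sequences which split when the differentials are ignored, and is therefore contractible. So by Lemma \ref{connective} \eqref{connective:2}, the map $\lambda\colon\cT'(P,Y_j)\to\cT(\lambda P,\lambda Y_j)$ is surjective, and its kernel consists of the null-homotopic maps $P\to W_j$. Also, $\lambda$ is bijective on maps from $P$ to $\rho K_j$ and to $\rho K_j[1]$. The four lemma, applied to \eqref{sod}, now shows that
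\[
\lambda\colon\cT'(P,K_j)\to\cT(\lambda P,\lambda K_j)\quad\text{is surjective.}
\]

We choose three maps to $K_j$, using Lemma \ref{approximation} for the first two:
\begin{itemize}
\item a map $a\colon P_L\to K_j$ such that $\lambda a\colon L\to\lambda K_j$ is a right $\cL$-approximation;
\item the composite $b\colon P_{L'}\to\rho K_j\to K_j$, whose first map corresponds to a right $\cL$-approximation $L'\to\rho K_j$;
\item a lift $c\colon C\to K_j$ of the canonical map $C=\cone(1_{W_j})[-1]\to W_j$, regarded as a map to $Y_j$ by \eqref{cycles}.
\end{itemize}
Here the cone is formed in $\sK$, so $C\in\cP$. The lift $c$ exists because $\lambda C\cong 0$ in $\cT$, which gives $\cT'(C,\rho K_j[1])=0$. Put $P_j=P_L\oplus P_{L'}\oplus C$ and $p_j=(a\ b\ c)$. Then \eqref{tower:2} holds.

We claim that each $g\colon P\to K_j$ with $P\in\cP$ factors through $p_j$. The map $\lambda g$ factors through $\lambda a$, and $\lambda$ is full on $\cP$ by Lemma \ref{connective} \eqref{connective:2}. After subtracting a map which factors through $a$, we may thus assume $\lambda g=0$. Then the induced map $P\to W_j$ is null-homotopic, so it factors through $C$. After subtracting a map which factors through $c$, we may assume that $g$ factors through $\rho K_j$. By fullness again, such a map factors through $b$. This proves the claim. Let $x_j$ be the composite of a right $\cX$-approximation $X_j\to\rho K_j$ with $\rho K_j\to K_j$. Then \eqref{tower:1} holds, and we define $K_{j+1}$ by the triangle in the statement.

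Under \eqref{cycles}, $\pi p_j$ corresponds to a closed map $P_j\to W_j$. Because of the summand $C$, it fits into a sequence \eqref{split} with
\[
W_{j+1}=\cone(P_L\oplus P_{L'}\to W_j)[-1],
\]
which is non-negative. Since $\pi X_j=0$, we get $\pi K_{j+1}\cong\cone(\pi p_j)[-1]\cong Y_{j+1}$.

It remains to prove \eqref{tower:3}. By Lemma \ref{connective} \eqref{connective:1}, the functor $Z^0\sK(-,Q)$ is exact on the sequences \eqref{split} for every $Q\in\cP$. Take $Q=P$, and in the periodic case all $Q=\Phi^nP$. Since $W_0=0$, we find that
\[
0\to\sP(P_0,P)\to\sP(P_1,P)\to\cdots\to\sP(P_j,P)
\]
is exact. So $\bigoplus_i\cT'(Y_{j+1},P[i])$ is a graded quotient of $\sP(P_j,P)$, and lives in degrees $d\Z$.
\end{proof}

Write $N_A=K_{d-1}$. Let $\cX'$ be the additive closure of $\cY$ and all the $N_A$, together with their shifts by multiples of $d$ in the periodic case.

\begin{Proposition}\label{adjoin-tri}
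The pair $(\cT',\cX')$ is an extension of $(\cT,\cX)$, and $\cT\subseteq\res_d\cX'$.
\end{Proposition}

\begin{proof}
Let $\cU$ consist of the objects $U\in\cY^\perp$ such that $\pi U$ is an iterated extension of objects $P[-m]$ with $P\in\cP$ and $0\leq m\leq d-2$. It contains $\cX$ and $\cP$. It contains each $N_A$, by Lemma \ref{shifting} \eqref{shifting:1} and by applying $\pi$ to the triangles of Lemma \ref{tower}. In the periodic case it is stable under $[\pm d]$. To see that $\cX'$ is $d$-rigid, it therefore suffices to prove $\Ext^i(N_A,U)=0$ for $U\in\cU$ and $0<i<d$. By Lemma \ref{shifting} \eqref{shifting:2}, this follows once we show that a map $g\colon K_j\to U[d]$ with $g\circ p_j=0$ is zero.

The map $\pi g$ vanishes on $P_j$, so it factors through the cone $\pi K_{j+1}[1]$ of $\pi p_j$. Now $\pi U[d-1]$ is an iterated extension of objects $P[i]$ with $0<i<d$. Hence
\[
\cT'(\pi K_{j+1},\pi U[d-1])=0\quad\text{and}\quad\cT'(P_j,\pi U[d-1])=0,
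\]
the first equality by Lemma \ref{tower} \eqref{tower:3}. By the first equality $\pi g=0$, so $g$ lifts to a map $h\colon K_j\to\rho U[d]$. By the second, $h\circ p_j=0$. So the adjoint map $\lambda K_j\to\rho U[d]$ vanishes on the right $\cL$-approximation $\lambda p_j$, and hence on the one from Lemma \ref{approximation}. We have $\rho U\in\cX^\perp$, since $\rho$ is right adjoint to the inclusion of $\cT$. Lemma \ref{approximation} now gives $h=0$, and so $g=0$.

By construction $\cT\subseteq\res_d\cX'$. If $A\in\cT\cap\cX'$, then $X_0\oplus P_0\to A$ splits by Lemma \ref{vanishing}. As $\cT'(A,P_0)=0$, it follows that $A\in\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \eqref{main:3}]
Apply Lemma \ref{prepare-tri} and Proposition \ref{adjoin-tri} alternately, and take the union. Every object of the union lies in $\res_d\cM$, and therefore also in $\cores_d\cM=(\res_d\cM)[1-d]$. So Lemma \ref{criterion} applies.
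\end{proof}

\section{Embeddings into $d$-abelian categories}

In this section we prove Theorem \ref{GQ}. Here and in the next section, $\cM$ is a weakly idempotent complete $d$-exact category and $\cE=\cE(\cM)$. Since $\cE$ is weakly idempotent complete, a bounded complex is zero in $D^b(\cE)$ if and only if it is acyclic \cite[Corollary 10.14]{Bue10}.

We use the following construction twice. Let $\xi\in\Ext^n_{\cM}(M,M')$ with $n\geq 1$. As $\cM$ is generating, $\xi$ is annihilated by a deflation $M_1\to M$ with $M_1\in\cM$. Its kernel lies in $\res_d\cM$. So we obtain conflations
\begin{equation}\label{efface}
K_j\to M_j\to K_{j-1}\quad(1\leq j\leq d),\qquad K_0=M,\quad M_j\in\cM,\quad K_d=:M_{d+1}\in\cM .
\end{equation}
They splice to an admissible sequence $M_{d+1}\to\cdots\to M_1\to M$, and $\xi$ is the image of a class in $\Ext^{n-1}_{\cE}(K_1,M')$.

\begin{proof}[Proof of Theorem \ref{GQ}]
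By Theorem \ref{main} \eqref{main:1}, $(\cE,\cM)$ has an extension $(\cA,\cN)$ with $\cN$ $d$-cluster tilting in the abelian category $\cA$. Then $\cN$ is $d$-abelian by \cite[Theorem 3.16]{Jas16}, and its $d$-exact sequences are the complexes with $d+2$ terms in $\cN$ which are acyclic in $\cA$. The functor $D^b(\cE)\to D^b(\cA)$ is fully faithful. Hence a sequence in $\cM$ is admissible if and only if it is $d$-exact in $\cN$.

Since $\Ext^d_{\cA}(M,M')=\Ext^d_{\cM}(M,M')$ for $M,M'\in\cM$, it remains to represent each $\xi$ in this group by an admissible sequence. Choose \eqref{efface}, and let $\eta\in\Ext^d_{\cM}(M,M_{d+1})$ be the class of the spliced sequence. As $\cM$ is $d$-rigid, the iterated connecting map $\cE(K_d,M')\to\Ext^{d-1}_{\cE}(K_1,M')$ is surjective. So $\xi=f_*\eta$ for some $f\colon M_{d+1}\to M'$. The $d$-pushout along $f$, see \cite[Section 4]{Jas16}, is an admissible sequence with class $\xi$.
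\end{proof}

\begin{Example}
The line bundles on $\mathbb P^d$ generate a $d$-rigid subcategory of $\operatorname{coh}\mathbb P^d$. So there is a $d$-abelian category whose ambient abelian category contains $\operatorname{coh}\mathbb P^d$, with the same $\Ext$-groups, and whose intersection with $\operatorname{coh}\mathbb P^d$ consists of the sums of line bundles. In the same way, by Theorem \ref{main} \eqref{main:2}, every $d$-rigid module over a finite-dimensional algebra belongs to a Hom-finite $d$-abelian category.
\end{Example}

\section{Embeddings into $(d+2)$-angulated categories}

In this section we prove Theorem \ref{angulated}. Both of its existence statements come from the following result.

\begin{Proposition}\label{sparse}
Let $G\colon K^b(\cE)\to\cT$ be an exact functor to an algebraic triangulated category. Assume that its kernel consists of the acyclic complexes, that it is fully faithful on $\cM$, and that for $M,M'\in\cM$ we have $\cT(GM,GM'[n])=0$ unless $n$ is a non-negative multiple of $d$. Then $\cM$ has an exact embedding into an algebraic $(d+2)$-angulated category $\cF$ with $\cF(M,\Sigma^nM')=\cT(GM,GM'[dn])$ for all $n$.
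\end{Proposition}

\begin{proof}
We omit $G$ from the notation. The subcategory $\add\{M[dn]\mid M\in\cM,\ n\in\Z\}$ of $\cT$ is $d$-rigid and stable under $[d]$. Theorem \ref{main} \eqref{main:3} gives an extension $(\cT',\cF)$ with $\cF=\cF[d]$ $d$-cluster tilting. By \cite[Theorem 1]{GKO13}, a sequence $M_{d+1}\to\cdots\to M_0$ in $\cM$ can be completed to a $(d+2)$-angle if and only if there are triangles
\[
C_{i+1}\to M_i\to C_i\to C_{i+1}[1]\quad(1\leq i\leq d),\qquad C_{d+1}=M_{d+1},\quad C_1=M_0,
\]
in $\cT'$ which splice to the given sequence. The completing morphism is the composite of the connecting morphisms. For an admissible sequence, its conflations give such triangles.

Conversely, assume that such triangles exist. Then the sequence is a complex. Let $T_i$ be its truncation $M_{d+1}\to\cdots\to M_i$, with $M_i$ in degree $0$. Since $\cM$ has no negative extensions in $\cT$, a map from $T_{i+1}$ to an object of $\cM$ is determined by its composite with $M_{i+1}\to T_{i+1}$. So an isomorphism $C_{i+1}\cong T_{i+1}$ under $M_{i+1}$ identifies $C_{i+1}\to M_i$ with the canonical map, and hence gives an isomorphism $C_i\cong T_i$ under $M_i$. By descending induction the canonical map $T_1\to M_0$ is an isomorphism in $\cT$. Thus the complex lies in the kernel of $G$, and is admissible.
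\end{proof}

For the necessity statement we use the following criterion, compare \cite{IJ17,EN23}. We include a proof which does not use projective or injective objects.

\begin{Lemma}\label{dZ}
Assume that for every admissible sequence $M_{d+1}\to\cdots\to M_0$ and every $M'\in\cM$, the sequence
\[
\Ext^d_{\cM}(M_1,M')\to\Ext^d_{\cM}(M_2,M')\to\cdots\to\Ext^d_{\cM}(M_{d+1},M')
\]
is exact. Then $\Ext^n_{\cM}=0$ for all $n\notin d\Z$.
\end{Lemma}

\begin{proof}
We first treat $n=d+i$ with $0<i<d$, by induction on $i$. Let $\xi\in\Ext^{d+i}_{\cM}(M,M')$ and choose \eqref{efface}. By the induction hypothesis, $\xi$ is the image of some $\alpha\in\Ext^d_{\cE}(K_i,M')$ under the iterated connecting map. The pullback of $\alpha$ to $M_{i+1}$ vanishes on $M_{i+2}$, so by assumption it comes from a class on $M_i$. Subtract from $\alpha$ the restriction of this class to $K_i$. This does not change $\xi$, and now $\alpha$ vanishes on $M_{i+1}$. So $\alpha$ comes from $\Ext^{d-1}_{\cE}(K_{i+1},M')$. This group is zero by Lemma \ref{vanishing}, and hence $\xi=0$.

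Now let $n>2d$ and $\xi\in\Ext^n_{\cM}(M,M')$. Write $\xi$ as the product of $\beta\in\Ext^{n-d}_{\cE}(M,E)$ and $\alpha\in\Ext^d_{\cE}(E,M')$ for some $E\in\cE$. Choose a conflation $E\to M''\to C$ with $M''\in\cM$ and $C\in\cores_{d-1}\cM$. The first part and dimension shifting give $\Ext^{d+1}_{\cE}(C,M')=0$, so $\alpha$ extends to $M''$. Thus $\xi$ has a factor in $\Ext^{n-d}_{\cM}(M,M'')$, and the claim follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{angulated} \eqref{angulated:1}]
If $\Ext^n_{\cM}=0$ for $n\notin d\Z$, apply Proposition \ref{sparse} to $K^b(\cE)\to D^b(\cE)$. The resulting embedding is extension closed, since the composite of the connecting morphisms of an admissible sequence is its class in $\Ext^d_{\cM}$.

Conversely, let $\cM\to\cF$ be an extension closed embedding into any $(d+2)$-angulated category. The functor $\cF(-,\Sigma M')$ sends $(d+2)$-angles to exact sequences \cite[Proposition 2.5]{GKO13}. So the hypothesis of Lemma \ref{dZ} holds.
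\end{proof}

Over a field, the unwanted extension groups can be removed at the cost of enlarging $\Ext^d$.

\begin{proof}[Proof of Theorem \ref{angulated} \eqref{angulated:2}]
Let $\cM$ be linear over the field $k$. Then so is $\cE$, which is constructed in \cite{Kva25} as a category of functors on $\cM$. By the dual of Lemma \ref{lex}, $\cE$ has a $k$-linear homological embedding into an abelian category with enough projectives. Let $\cQ$ be a skeleton of these projectives. We obtain a homological embedding of $\cE$ into the category of right $\cQ$-modules.

For $V,W\in\cE$ consider the bar complex $\sR(V,W)$, whose term in degree $n\geq 0$ is
\[
\prod_{Q_0,\dots,Q_n\in\cQ}\Hom_k\bigl(V(Q_0)\otimes\cQ(Q_1,Q_0)\otimes\cdots\otimes\cQ(Q_n,Q_{n-1}),\,W(Q_n)\bigr).
\]
With the usual composition of bar cochains, these complexes form a dg category $\sR$ concentrated in non-negative degrees. Since $k$ is a field, $H^n\sR(V,W)=\Ext^n_{\cE}(V,W)$. The morphisms of degree $>d$ form a dg ideal. Let $\overline{\sR}$ be the quotient. The equality $\cE=Z^0\sR$ gives an exact functor
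\[
G\colon K^b(\cE)\to\cT:=\tria\overline{\sR}.
\]

The group $\cT(GV,GW[n])$ equals $\Ext^n_{\cE}(V,W)$ for $n<d$, and it vanishes for $n>d$. So $G$ satisfies the last two hypotheses of Proposition \ref{sparse}. Each term of $\overline{\sR}(V,-)$ is an exact functor. Hence the image of a bounded acyclic complex is right orthogonal to all shifts of the generators of $\cT$, and is zero. Conversely, for $Q\in\cQ$, projection to degree $0$ and evaluation at $Q$ is a dg functor from $\overline{\sR}$ to vector spaces. So a complex in the kernel of $G$ is exact as a complex of $\cQ$-modules, and is therefore acyclic in $\cE$. Now Proposition \ref{sparse} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHJKPT26} J.~August, J.~Haugland, K.~M.~Jacobsen, S.~Kvamme, Y.~Palu and H.~Treffinger, \emph{Higher torsion classes, $\tau_d$-tilting theory and silting complexes}, arXiv:2602.03659.

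\bibitem{AB89} M.~Auslander and R.-O.~Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France 38 (1989).

\bibitem{AR74} M.~Auslander and I.~Reiten, \emph{Stable equivalence of dualizing $R$-varieties}, Adv. Math. 12 (1974).

\bibitem{BK90} A.~I.~Bondal and M.~M.~Kapranov, \emph{Enhanced triangulated categories}, Mat. Sb. 181 (1990).

\bibitem{Bue10} T.~B\"uhler, \emph{Exact categories}, Expo. Math. 28 (2010).

\bibitem{Ebr21} R.~Ebrahimi, \emph{Gabriel--Quillen embedding for $n$-exact categories}, Comm. Algebra 49 (2021).

\bibitem{EN22} R.~Ebrahimi and A.~Nasr-Isfahani, \emph{Higher Auslander's formula}, Int. Math. Res. Not. (2022).

\bibitem{EN23} R.~Ebrahimi and A.~Nasr-Isfahani, \emph{$n\Z$-abelian and $n\Z$-exact categories}, Q. J. Math. 74 (2023).

\bibitem{GKO13} C.~Geiss, B.~Keller and S.~Oppermann, \emph{$n$-angulated categories}, J. Reine Angew. Math. 675 (2013).

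\bibitem{Hap88} D.~Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{Iya07} O.~Iyama, \emph{Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007).

\bibitem{Iya11} O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011).

\bibitem{IJ17} O.~Iyama and G.~Jasso, \emph{Higher Auslander correspondence for dualizing $R$-varieties}, Algebr. Represent. Theory 20 (2017).

\bibitem{IY08} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008).

\bibitem{Jas16} G.~Jasso, \emph{$n$-abelian and $n$-exact categories}, Math. Z. 283 (2016).

\bibitem{JK16} G.~Jasso and J.~K\"ulshammer, \emph{The naive approach for constructing the derived category of a $d$-abelian category fails}, preprint, 2016.

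\bibitem{Kel96} B.~Keller, \emph{Derived categories and their uses}, Handbook of Algebra, Vol.~1, North-Holland, 1996.

\bibitem{Kla21} C.~Klapproth, \emph{$n$-exact categories arising from $(n+2)$-angulated categories}, preprint, 2021.

\bibitem{KL15} A.~Kuznetsov and V.~A.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).

\bibitem{Kva21} S.~Kvamme, \emph{$d\Z$-cluster tilting subcategories of singularity categories}, Math. Z. 297 (2021).

\bibitem{Kva22} S.~Kvamme, \emph{Axiomatizing subcategories of abelian categories}, J. Pure Appl. Algebra 226 (2022).

\bibitem{Kva25} S.~Kvamme, \emph{Higher extension closure and $d$-exact categories}, arXiv:2502.21064.

\end{thebibliography}

\end{document}
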